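# A short proof of tightness and non-triviality for the stationary two-dimensional anisotropic KPZ equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cannizzaro, Erhard and Schönbauer proved that the weakly coupled anisotropic KPZ equation is tight, and that its nonlinearity has finite non-zero energy in the limit. We reprove both statements using finite-dimensional Itô calculus and the covariance formula for Gaussian quadratic forms. The nonlinearity is the Gaussian divergence of an explicit linear vector field. A one-line bound on this field gives tightness. By decoupling, the same bound also gives the main estimate needed for non-triviality.

## 1. Introduction

### The theorem

Let $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$, and write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of real $L^2(\mathbb T^2)$. Put $e_k(z)=e^{ik\cdot z}/2\pi$ and $\varphi_k=\int\varphi\,\bar e_k$. Let $\Pi_N$ be the projection onto the modes $|k|_\infty\le N$, and let
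$$q(f,g)=\partial_1f\,\partial_1g-\partial_2f\,\partial_2g .$$
For $\lambda_N,\nu_N>0$, the equation studied in [CES] is
$$\partial_th^N=\frac{\nu_N}{2}\Delta h^N+\lambda_N\Pi_N\,q(\Pi_Nh^N,\Pi_Nh^N)+\sqrt{\nu_N}\,\xi. \tag{1}$$
Here $\xi$ is space-time white noise with its spatial mean removed. The initial condition is an independent Gaussian free field, with covariance $(-\Delta)^{-1}$ and zero spatial mean. The integrated nonlinearity is
$$B^N_t(\varphi)=\lambda_N\int_0^t\big\langle q(\Pi_Nh^N_s,\Pi_Nh^N_s),\Pi_N\varphi\big\rangle\,ds .$$
Set
$$\Lambda=\{k\in\mathbb Z^2:0<|k|_\infty\le N\},\qquad \kappa_N^2=\frac{\lambda_N^2}{4\pi^2\nu_N}\sum_{k\in\Lambda}\frac1{|k|^2}.$$
The sum is $2\pi\log N+O(1)$. So the scaling $\lambda_N\nu_N^{-1/2}\sim\sqrt{C/\log N}$ of [CES] says exactly that $\kappa_N^2\to C/2\pi$. We write $\mathcal B^\alpha_{p,p}$ for the Besov spaces on $\mathbb T^2$, and $\mathcal C^\alpha=\mathcal B^\alpha_{\infty,\infty}$.

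**Theorem.** *Suppose that $\kappa_N\to\kappa\in(0,\infty)$, and let $T>0$.*

**(a)** *If $\sup_N\nu_N<\infty$, then $(h^N)$ is tight in $C^\gamma([0,T],\mathcal C^\alpha)$ whenever $0\le\gamma<1/2$ and $\alpha<-2\gamma$.*

**(b)** *Let $\nu_N=1$ and $\varphi\in L^2(\mathbb T^2)$. Then $(B^N(\varphi))$ is tight in $C[0,T]$, and every limit point $B$ satisfies*
$$\frac{\kappa^2}{1+12\kappa^2}\,(t-s)\|\varphi\|^2\;\le\;\mathbb E(B_t-B_s)^2\;\le\;4\kappa^2\,(t-s)\|\varphi\|^2,\qquad 0\le s\le t\le T.$$
*In particular, if $\varphi\ne0$, the energy $\sup\mathbb E\sum_i(B_{t_{i+1}}-B_{t_i})^2$, with the supremum over partitions of $[0,T]$, is finite and non-zero.*

Boundedness of $\nu_N$ is implicit in [CES], and it is necessary (Section 5).

### Previous work

Theorem 1.1 of [CES] is part (a) in two cases: $\gamma<1/2$ with $\alpha<-1$, and, when $\nu_N=1$, $\gamma=0$ with $\alpha<0$. Its proof solves a Poisson equation and applies the "Itô trick" of Gubinelli and Jara [GJ] to the mild formulation.

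Theorem 1.2 of [CES] is the last sentence of part (b). Its proof, inspired by [LQSY] and [GP], has five steps:

1. Express the Laplace transform of the variance through the resolvent.
2. Apply the variational formula for the resolvent from [KLO].
3. Compute the action of the generator on Fock space.
4. Estimate its creation and annihilation parts separately, the latter through a cancellation.
5. Return to real time by a Tauberian lemma.

Both theorems need an additional argument for the zero mode.

Later, Cannizzaro, Erhard and Toninelli [CET] identified the limit for $\nu_N=1$, with a Euclidean cut-off. It is the stochastic heat equation with viscosity $\sqrt{1+4\kappa^2}$. Their method was simplified for the Burgers equation in [CGT] (see also [CT]), and extended there to strong coupling in [CMT]. These deeper results require a finer analysis of the generator on Fock space, and we do not reprove them. The original proof is the simplest earlier proof of the theorems of [CES] that we know.

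### What is new

Our contribution is the proof, which uses none of the five steps above.

* **The hard estimate follows from the easy one.** Any argument of this type must control how the nonlinear drift acts on a quadratic observable. This is what steps 3 and 4 do. Lemma 5 deduces that control formally from the estimate used for tightness, with no further Fourier computation.
* **The lower bound is proved at a fixed time.** One application of Cauchy–Schwarz against an explicit martingale (Lemma 4) replaces steps 1, 2 and 5.
* **Tightness needs no Poisson equation or mild formulation.** A single estimate (Lemma 3) covers all test functions, including constants.

As by-products, part (a) gives every regularity $\alpha<0$ even when $\nu_N\to0$, and part (b) gives explicit bounds on every time interval.

Lemma 1 below is classical time reversal (compare [HP]), together with the invariance observed in [CES]. Lemma 2 is the forward–backward decomposition of Lyons and Zheng [LZ], which also underlies [GJ]. Lemma 4 is a fixed-time relative of the variational bound in [KLO], and can be read as a Cramér–Rao inequality in the spirit of [DS, DGS]. We prove all three.

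Besides finite-dimensional Itô calculus, we use the Burkholder–Davis–Gundy inequality, Kolmogorov's continuity criterion, and two standard facts. First, $\mathcal B^\beta_{p,p}$ embeds compactly in $\mathcal C^\alpha$ when $\alpha<\beta-2/p$. Second, for a standard Gaussian vector $\eta$ and symmetric matrices $A,A'$,
$$\operatorname{Cov}\big(\langle\eta,A\eta\rangle,\langle\eta,A'\eta\rangle\big)=2\operatorname{tr}(AA'). \tag{2}$$
We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable.

## 2. The finite-dimensional diffusion

Fix $N$ and write $\lambda,\nu$ for $\lambda_N,\nu_N$. Let $H\subset L^2(\mathbb T^2)$ be the Euclidean space of real functions with Fourier support in $\Lambda$, and let $P_H$ be the orthogonal projection onto it.

Equation (1) splits into three parts. The modes $|k|_\infty>N$ are stationary Ornstein–Uhlenbeck processes, independent of the rest. The zero mode is given by $h^N_t(1)=B^N_t(1)$ and does not affect the other modes. Finally, $X=P_Hh^N$ solves
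$$dX=\Big(\frac\nu2\Delta X+b(X)\Big)dt+\sqrt\nu\,dW,\qquad b(x)=\lambda P_H\,q(x,x), \tag{3}$$
where $W$ is a standard Brownian motion in $H$. The law $\mu$ of $X_0$ is that of $J\eta$, where $J=(-\Delta)^{-1/2}$ and $\eta$ is a standard Gaussian vector in $H$. We write $\mu f$ or $\mu(f)$ for $\int f\,d\mu$.

The symbols $\partial_i,\nabla,\Delta$ act on the torus variable, while $D$ and $\operatorname{div}$ are the gradient and divergence on $H$. For a vector field $V:H\to H$, define its *Gaussian divergence*
$$\delta V(x)=-\langle\Delta x,V(x)\rangle-\operatorname{div}V(x).$$
The density of $\mu$ is proportional to $e^{\langle x,\Delta x\rangle/2}$. So for smooth $f$ and $V$ whose derivatives grow at most polynomially, integration by parts gives
$$\mu(f\,\delta V)=\mu\langle Df,V\rangle. \tag{4}$$

The drift $b$ satisfies
$$\operatorname{div}b=0,\qquad\langle\Delta x,b(x)\rangle=0. \tag{5}$$
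Indeed, $\operatorname{div}b(x)=2\lambda\sum_{k\in\Lambda}\int\bar e_k\,q(x,e_k)$, and each term vanishes because $\bar e_k\nabla e_k$ is constant and $\int\nabla x=0$. For the second identity put $\partial_\pm=\partial_1\pm\partial_2$. Then $q(x,x)=\partial_+x\,\partial_-x$ and $2\Delta=\partial_+^2+\partial_-^2$. We have
$$\int\partial_+^2x\;\partial_+x\;\partial_-x=-\frac12\int(\partial_+x)^2\,\partial_+\partial_-x=-\frac16\int\partial_-\big[(\partial_+x)^3\big]=0,$$
and the same holds with $+$ and $-$ exchanged.

By (5), $\delta b=0$. Applying (4) to a product $fg$ therefore gives
$$\mu\big(f\langle b,Dg\rangle\big)=-\mu\big(g\langle b,Df\rangle\big). \tag{6}$$
The generator of (3), with $b$ replaced by $\pm b$, is
$$L^\pm f=-\frac\nu2\,\delta Df\pm\langle b,Df\rangle .$$
By (4) and (6), $\mu(g\,L^+f)=\mu(f\,L^-g)$.

**Lemma 1.** *The process $X$ exists for all times and is stationary. For each $t>0$, the reversed process $X^*_s=X_{t-s}$, $s\in[0,t]$, solves (3) with $-b$ in place of $b$, driven by a Brownian motion $W^*$ in the filtration of $X^*$.*

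*Proof.* First replace $b$ by $\chi(\|\nabla x\|^2)\,b(x)$, where $\chi$ is smooth, compactly supported and equal to $1$ on $[0,R]$. This field still satisfies (5), since $D\|\nabla x\|^2=-2\Delta x$.

All derivatives of the drifts are now bounded. Hence the semigroups $Q^\pm_s$ send $f,g\in C_c^\infty(H)$ to classical solutions of the backward Kolmogorov equations, with spatial derivatives bounded locally uniformly in time. It follows that $\frac{d}{ds}\mu(Q^+_sf\cdot Q^-_{t-s}g)=0$, and so
$$\mu(dx)\,Q_t^+(x,dy)=\mu(dy)\,Q_t^-(y,dx).$$
Thus $\mu$ is invariant for both processes. By the Markov property, the reversal of the stationary $+$ process has the law of the stationary $-$ process.

To remove the truncation, note that (5) gives $L^\pm\|\nabla x\|^2\le c$, with $c>0$ independent of $R$. So for either process, $\|\nabla X_s\|^2+c(t-s)$ is a non-negative supermartingale on $[0,t]$. The probability that $\|\nabla X_s\|^2\ge R$ for some $s\le t$ is therefore $O(1/R)$. Off this event, the truncated and untruncated solutions agree. Let $R\to\infty$. ∎

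For fixed $t$ and a polynomial vector field $V$, define the Itô integrals
$$I(V)=\int_0^t\langle V(X_s),dW_s\rangle,\qquad I^*(V)=\int_0^t\langle V(X^*_s),dW^*_s\rangle .$$
By stationarity, both have moments of all orders.

**Lemma 2.** *For every polynomial vector field $V$,*
$$\sqrt\nu\int_0^t\delta V(X_s)\,ds=I(V)+I^*(V). \tag{7}$$
*If $V$ is linear or constant and $p\ge2$, then*
$$\Big\|\int_0^t\delta V(X_s)\,ds\Big\|_p\le C_p\Big(\frac t\nu\,\mu\|V\|^2\Big)^{1/2}, \tag{8}$$
*where $C_p$ depends only on $p$, and $C_2=2$.*

*Proof.* The Stratonovich integral of $V$ along $X$ is
$$\int_0^t\langle V(X_s),\circ\,dX_s\rangle=\sqrt\nu\,I(V)+\int_0^t\Big(\langle V,b\rangle-\frac\nu2\delta V\Big)(X_s)\,ds .$$
The same formula holds along $X^*$, with $I^*$ and $-b$. Both Stratonovich integrals are limits in probability of trapezoidal sums, and these sums change sign when the path is reversed. So the two integrals add up to zero, which is (7).

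Let $V_i$ be the coordinates of $V$ in an orthonormal basis. The Burkholder–Davis–Gundy and Minkowski inequalities bound $\|I(V)\|_p^2$ and $\|I^*(V)\|_p^2$ by a constant times $t\sum_i\|V_i\|^2_{L^p(\mu)}$. Each $V_i$ is centred Gaussian or constant, so its $L^p$ norm is at most a constant times its $L^2$ norm. This gives (8). For $p=2$, use the Itô isometry. ∎

## 3. The upper bound and tightness

For $\varphi\in L^2(\mathbb T^2)$ and $x\in H$, let $F_\varphi(x)=\lambda\langle q(x,x),\Pi_N\varphi\rangle$. Then
$$B^N_t(\varphi)=\int_0^tF_\varphi(X_s)\,ds,\qquad\text{and}\qquad F_\varphi=\langle b,\varphi\rangle\ \text{ if }\varphi\in H .$$
Let $M=M_\varphi$ be the symmetric operator on $H$ such that $F_\varphi(J\eta)=\langle\eta,M\eta\rangle$. Its matrix in the Fourier basis is
$$M_{lm}=\lambda\int q(J\bar e_l,Je_m)\,\Pi_N\varphi=\frac{\lambda}{2\pi}\,\frac{l_1m_1-l_2m_2}{|l|\,|m|}\,(\Pi_N\varphi)_{l-m},\qquad l,m\in\Lambda. \tag{9}$$
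Exchanging $l_1$ and $l_2$ changes the sign of $M_{ll}$. Also $|l_1m_1-l_2m_2|\le|l||m|$. Hence
$$\operatorname{tr}M=0,\qquad\sum_m|M_{lm}|^2\le\frac{\lambda^2}{4\pi^2}\|\varphi\|^2\quad\text{for every }l. \tag{10}$$

**Lemma 3.** *The field $V_\varphi(x)=JM_\varphi J^{-1}x$ is bilinear in $(\varphi,x)$ and satisfies*
$$F_\varphi(x)=-\langle\Delta x,V_\varphi(x)\rangle=\delta V_\varphi(x),\qquad\mu\|V_\varphi\|^2\le\nu\kappa_N^2\|\varphi\|^2 .$$

*Proof.* If $x=J\eta$, then $-\langle\Delta x,V_\varphi(x)\rangle=\langle J^{-1}\eta,JM\eta\rangle=F_\varphi(x)$. Next, $\operatorname{div}V_\varphi=\operatorname{tr}M=0$. Finally, by (10),
$$\mu\|V_\varphi\|^2=\|JM\|_{\rm HS}^2=\sum_{l,m}\frac{|M_{lm}|^2}{|l|^2}\le\nu\kappa_N^2\|\varphi\|^2, \tag{11}$$
where HS denotes the Hilbert–Schmidt norm. ∎

Lemma 3, (8) and stationarity give
$$\|B^N_t(\varphi)-B^N_s(\varphi)\|_p\le C_p\,\kappa_N\,|t-s|^{1/2}\|\varphi\|. \tag{12}$$

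**Proof of part (a).** Implicit constants may depend on $T$, the exponents, $\sup\kappa_N$ and $\sup\nu_N$, but not on $N$. We first claim that for $p\ge2$,
$$\|h^N_t(\varphi)-h^N_s(\varphi)\|_p\lesssim|t-s|^{1/2}\|\varphi\|. \tag{13}$$
The increments are stationary, so we may take $s=0$. By orthogonal decomposition of $\varphi$, there are three cases.

* If $\varphi$ is constant, the increment is $B^N_t(\varphi)$, and (12) applies.
* If $\varphi\in H$, regard $\varphi$ as a constant vector field. The increment is $-\frac\nu2\int_0^t\delta\varphi(X_r)\,dr+B^N_t(\varphi)+\sqrt\nu\langle W_t,\varphi\rangle$, and (8) and (12) apply.
* If $\Pi_N\varphi=0$, the increment is centred Gaussian with variance $\sum_k2|\varphi_k|^2|k|^{-2}(1-e^{-\nu|k|^2t/2})\le\nu t\|\varphi\|^2$.

Let $\Delta_j$, $j\ge-1$, be the Littlewood–Paley blocks, so that
$$\|f\|^p_{\mathcal B^\beta_{p,p}}=\sum_j2^{\beta jp}\int|\Delta_jf|^p .$$
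The convolution kernel of $\Delta_j$ has $L^2$ norm $\lesssim2^j$. For $j\ge0$, stationarity shows that $\Delta_jh^N_t(z)$ is centred Gaussian with variance $\lesssim\sum_{|k|\asymp2^j}|k|^{-2}\lesssim1$. Together with (13), this gives, for every $\theta\in[0,1/2]$,
$$\big\|\Delta_j(h^N_t-h^N_s)(z)\big\|_p\lesssim\min\big(1,\,2^j|t-s|^{1/2}\big)\le2^{2\theta j}|t-s|^\theta .$$
For $j=-1$ the same bound follows from (13) alone, since $|t-s|\le T$.

Choose $\theta\in(\gamma,1/2)$ and $\beta$ with $\alpha<\beta<-2\theta$. Integrating in $z$ and summing in $j$, we obtain
$$\mathbb E\|h^N_t-h^N_s\|^p_{\mathcal B^\beta_{p,p}}\lesssim|t-s|^{\theta p},\qquad\mathbb E\|h^N_0\|^p_{\mathcal B^\beta_{p,p}}\lesssim1 .$$
Take $\gamma'\in(\gamma,\theta)$, and then $p$ so large that $\gamma'<\theta-1/p$ and $\alpha<\beta-2/p$. By Kolmogorov's criterion, the norm of $h^N$ in $C^{\gamma'}([0,T],\mathcal B^\beta_{p,p})$ has bounded $p$-th moment. By the Besov embedding and Arzelà–Ascoli, this space embeds compactly in $C^\gamma([0,T],\mathcal C^\alpha)$. ∎

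## 4. The lower bound

In this section $\nu=1$. We bound $B^N_t(\varphi)$ from below in $L^2$ by finding a martingale that is correlated with it.

**Lemma 4.** *Let $F,G$ be polynomials on $H$, and let $Y$ be a polynomial vector field with $\delta Y=-L^-G$. Then, for all $t>0$,*
$$t\,\mu(FG)\le\Big\|\int_0^tF(X_s)\,ds\Big\|_2\,\Big(\mu(G^2)+t\,\mu\|Y\|^2\Big)^{1/2}.$$

*Proof.* The martingale
$$Z_t=G(X_0)+\int_0^t\langle Y(X_s),dW_s\rangle$$
satisfies $\mathbb EZ_t^2=\mu(G^2)+t\,\mu\|Y\|^2$. Fix $t$. Itô's formula for the reversed process gives
$$G(X_0)=G(X_t)-\int_0^t\delta Y(X_s)\,ds+I^*(DG).$$
Adding $I(Y)$ to both sides and using (7), we get
$$Z_t=G(X_t)+I^*(DG-Y).$$
The last term has mean zero given $X^*_0=X_t$. Hence $\mathbb E[Z_tF(X_t)]=\mu(FG)$, and this holds for every $t$. By the martingale property,
$$\mathbb E\Big[Z_t\int_0^tF(X_s)\,ds\Big]=\int_0^t\mathbb E[Z_sF(X_s)]\,ds=t\,\mu(FG).$$
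Now apply Cauchy–Schwarz. ∎

Since $-L^-G=\frac12\delta DG+\langle b,DG\rangle$, we need to write $\langle b,DG\rangle$ as a Gaussian divergence. Lemma 3 does this for $\langle b,\varphi\rangle$ with $\varphi$ fixed. The idea is to substitute $\varphi=DG(x)$.

**Lemma 5.** *Let $G$ be a quadratic form on $H$ plus a constant. There is an even polynomial vector field $U$ such that*
$$\delta U=\langle b,DG\rangle,\qquad\mu\|U\|^2\le3\kappa_N^2\,\mu\|DG\|^2 .$$

*Proof.* The map $\Gamma(x,y)=V_{DG(y)}(x)$ is bilinear from $H\times H$ to $H$. Put $U_0(x)=\Gamma(x,x)$. By Lemma 3,
$$-\langle\Delta x,U_0(x)\rangle=\langle b(x),DG(x)\rangle .$$
The function $\operatorname{div}U_0$ is linear, so it equals $-\langle\Delta x,v\rangle$ for some $v\in H$. Then $U=U_0+v$ is even and $\delta U=\langle b,DG\rangle$. It remains to bound the variance and the mean of $U$.

*Variance.* Symmetrising a matrix does not increase its Hilbert–Schmidt norm. So (2) gives $\operatorname{Var}\langle\eta,A\eta\rangle\le2\|A\|^2_{\rm HS}=2\,\mathbb E\langle\eta,A\eta'\rangle^2$ for every real matrix $A$, where $\eta'$ is an independent copy of $\eta$. Apply this to each coordinate of $\Gamma(J\cdot,J\cdot)$, and then use Lemma 3 with $y$ fixed:
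$$\mu\|U-\mu U\|^2\le2\iint\|V_{DG(y)}(x)\|^2\,\mu(dx)\,\mu(dy)\le2\kappa_N^2\,\mu\|DG\|^2 .$$

*Mean.* Let $f\in H$ and $\ell(x)=\langle f,x\rangle$. Using (4), (6), Lemma 3 and (4) in turn,
$$\langle\mu U,f\rangle=\mu\big(\ell\,\langle b,DG\rangle\big)=-\mu\big(G\,\langle b,f\rangle\big)=-\mu(G\,\delta V_f)=-\mu\langle DG,V_f\rangle .$$
By Cauchy–Schwarz and Lemma 3, this is at most $\kappa_N\|f\|(\mu\|DG\|^2)^{1/2}$. Hence $\|\mu U\|^2\le\kappa_N^2\,\mu\|DG\|^2$. Adding the two bounds completes the proof. ∎

**Proof of part (b).** By (12) with $p=4$, the sequence $B^N(\varphi)$ is tight in $C[0,T]$ and its squared increments are uniformly integrable. So second moments pass to limit points, and (12) with $p=2$ gives the upper bound. Since the increments are stationary, it remains to show that for $t>0$ and $\varphi\ne0$,
$$\liminf_{N\to\infty}\mathbb E\,B^N_t(\varphi)^2\ge\frac{\kappa^2}{1+12\kappa^2}\,t\,\|\varphi\|^2. \tag{14}$$
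Note that $\lambda_N^2\log N\to2\pi\kappa^2$.

Let $M=M_\varphi$. We apply Lemma 4 with
$$F=F_\varphi,\qquad G(x)=\langle x,Mx\rangle-\operatorname{tr}(JMJ),\qquad Y=\tfrac12DG+U,$$
where $U$ comes from Lemma 5. In the variable $\eta=J^{-1}x$, the functions $F$ and $G$ are centred quadratic forms with matrices $M$ and $JMJ$. There are three quantities to estimate.

*The norm of $Y$.* By (11), $\mu\|DG\|^2=4\|MJ\|_{\rm HS}^2\le4\kappa_N^2\|\varphi\|^2$. Since $DG$ is odd and $U$ is even, they are orthogonal in $L^2(\mu)$. Therefore
$$\mu\|Y\|^2\le\Big(\frac14+3\kappa_N^2\Big)\mu\|DG\|^2\le\kappa_N^2(1+12\kappa_N^2)\|\varphi\|^2. \tag{15}$$

*The norm of $G$.* Use (2), the inequality $2|l|^{-2}|m|^{-2}\le|l|^{-4}+|m|^{-4}$, the symmetry of $M$, and (10):
$$\mu(G^2)=2\sum_{l,m}\frac{|M_{lm}|^2}{|l|^2|m|^2}\le\frac{\lambda_N^2}{2\pi^2}\|\varphi\|^2\sum_{l\ne0}\frac1{|l|^4}\longrightarrow0. \tag{16}$$

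*The correlation.* By (2) and (9),
$$\mu(FG)=2\sum_{l,m}\frac{|M_{lm}|^2}{|l|\,|m|}=\frac{\lambda_N^2}{2\pi^2}\sum_{|k|_\infty\le N}|\varphi_k|^2\sum_{\substack{l,m\in\Lambda\\ l-m=k}}\frac{(l_1m_1-l_2m_2)^2}{|l|^3|m|^3}.$$
All terms are non-negative. For fixed $k$, the inner summand equals $|l|^{-2}\cos^2(2\vartheta_l)+O_k(|l|^{-3})$, where $\vartheta_l$ is the polar angle of $l$. For large $N$, the inner sum includes every $l\notin\{0,k\}$ with $|l|\le N/2$. It is therefore at least
$$\int_1^{N/2}\frac{dr}{r}\int_0^{2\pi}\cos^2(2\vartheta)\,d\vartheta-O_k(1)=\pi\log N-O_k(1).$$
Fatou's lemma in $k$ gives
$$\liminf_{N\to\infty}\mu(FG)\ge\kappa^2\|\varphi\|^2. \tag{17}$$

Inserting (15), (16) and (17) into Lemma 4 yields
$$t\kappa^2\|\varphi\|^2\le\big(t\kappa^2(1+12\kappa^2)\big)^{1/2}\,\|\varphi\|\;\liminf_{N\to\infty}\|B^N_t(\varphi)\|_2 ,$$
which is (14). Summing the two-sided bound over a partition gives the statement about the energy. ∎

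## 5. Two remarks

**The limit differs from the equation without nonlinearity.** Let $\nu_N=1$. Since $h^N_t(1)=B^N_t(1)$, part (b) shows that the spatial mean of any limit point of $h^N$ has positive second moment at every time $t>0$. For equation (1) with $\lambda_N=0$, the spatial mean is identically zero. This recovers the further conclusion of [CES] that the two laws differ.

**Part (a) fails for unbounded $\nu_N$.** Suppose that $\nu_N\to\infty$ along a subsequence. Take $\varphi(z)=\cos z_1/\|\cos z_1\|$. Then $y_t=h^N_t(\varphi)$ is standard Gaussian for each $t$, and
$$y_t-y_0=\sqrt{\nu_N}\,\langle W_t,\varphi\rangle-\frac{\nu_N}2\int_0^ty_s\,ds+B^N_t(\varphi).$$
At $t=1/\nu_N$, the triangle inequality and (12) give $\|y_t-y_0\|_2\ge1-\frac12-2\kappa_N\nu_N^{-1/2}$. These increments are bounded in $L^4$, so they do not tend to zero in probability, although $t\to0$. Hence $h^N(\varphi)$ is not tight in $C[0,T]$.
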